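# Stretched-exponential typical profiles in boundary-driven monitored fermionic chains at every monitoring rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a free-fermion chain of $L$ sites, driven at its ends and continuously monitored in the bulk. Simulations have suggested that the median density over quantum trajectories follows the diffusive mean at weak monitoring and localizes at strong monitoring, and have left open whether a transition separates the two regimes. We prove that the edges localize in the same way at every rate $\gamma>0$. At distance $k$ from the sink, the median density is $\exp[-\Theta(\min\{\sqrt L,L/k\})]$, with matching upper and lower bounds, whereas the mean is of order $k/L$. The upper bound also holds for the median current, and the currents through the contacts have median $e^{-\Theta(\sqrt L)}$. At strong monitoring we prove the domain-wall profile uniformly in $L$, and obtain the exact boundary-layer scaling function and a Rayleigh law for the logarithm of the edge density.

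## I. Introduction

A chain coupled to a source and a sink is a standard setting for quantum transport. When its density is also monitored, the averaged state obeys a solvable Lindblad equation, with a linear density profile and a current of order $1/L$ [1,2]. The state conditioned on the measurement record is random, and its typical properties need not resemble these averages.

Turkeshi, Piroli and Schirò [3] investigated this difference numerically for $L\le160$. They found medians close to the means at small $\gamma$, and a domain wall in the density and a single peak in the current at large $\gamma$. They fitted the median density by a Fermi function and, with reservations, the median current by $e^{-L/\xi}$. The fits changed behavior near $\gamma\approx0.7$, but the data could not distinguish a transition from a crossover.

Related work includes simulations of the density histogram in closed chains [4], the field theory of entanglement in monitored fermions [5], and a macroscopic fluctuation theory of monitored stochastic systems [6]. A single monitored particle has been related to directed polymers [7–9], and exponential tails of the conditional distribution of a classical walker are discussed in Ref. [8]. We know of no analytical result for the median profiles of Ref. [3].

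In this work we determine the order of the logarithm of the median density at every site and every monitoring rate. The mechanism is that the conditional density is exponentially small in the distance to the nearest particle, which at the sink is of order $\sqrt L$. Our upper bound adapts to the many-body problem the combination of fractional moments and coarse graining used for directed polymers [10,11]. The lower bound must exclude destructive interference, and does so using the measurement noise itself.

Section II defines the model. Section III states and proves the results, and Sec. IV contains our conclusions. An estimate on the averaged state is proved in the Appendix.

## II. Model, methods, and observables

We use the model of Ref. [3], but label the sites starting from the sink. The Hamiltonian is $H=-\sum_l(c_l^\dagger c_{l+1}+\mathrm{h.c.})$, and the boundary dissipator $\mathcal D$ has jump operators $\sqrt{2\Gamma}\,c_1$ and $\sqrt{2\Gamma}\,c_L^\dagger$. With independent Wiener processes $\xi_m$,

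$$
d\hat\rho=\Big(-i[H,\hat\rho]+\mathcal D[\hat\rho]-\tfrac\gamma2\sum_m[\hat n_m,[\hat n_m,\hat\rho]]\Big)dt+\sqrt\gamma\sum_m\{\hat n_m-\langle\hat n_m\rangle,\hat\rho\}\,d\xi_m .
$$

Throughout, $L\ge3$. The positive constants $c,K$ may change from line to line. They may depend on $\gamma$ and $\Gamma$, but never on $L$ or on the site.

### A. Evolution of the covariance matrix

The dynamics preserves Gaussian states [12], which are described by $C_{ab}=\langle c_a^\dagger c_b\rangle$, with $0\le C\le1$. Let $E_m=e_me_m^\dagger$ project on site $m$, and set $P=E_1+E_L$. Write $X_d$ and $X_o$ for the diagonal and off-diagonal parts of a matrix $X$. After a rephasing of the fermions, the covariance equation of Refs. [3,12] reads

$$
dC=\big([A,C]-\gamma C_o-\Gamma\{P,C\}+2\Gamma E_L\big)dt+\sqrt\gamma\sum_m(E_mC+CE_m-2CE_mC)\,d\xi_m, \tag{1}
$$

where $A_{l,l+1}=-A_{l+1,l}=1$ and all other entries of $A$ vanish. We denote the generator of this process by $\mathcal G$. For Hermitian $F$, the martingale part of $\operatorname{tr}(FC)$ is $2\sqrt\gamma\sum_mq_m\,d\xi_m$, with

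$$
q_m=\operatorname{Re}\,[(1-C)FC]_{mm}. \tag{2}
$$

The density is $n_l=C_{ll}$ and the current toward the sink is $j_l=2\operatorname{Re}C_{l,l+1}$. We write $a_l=\sqrt{n_l}$, so that $|C_{lm}|\le a_la_m$. Setting $s_l=2\operatorname{Re}C_{l-1,l+1}$ and $\gamma_l=\gamma+\Gamma(\delta_{l,1}+\delta_{l,L-1})$, we have

$$
\begin{aligned}
\mathcal Gn_l&=j_l-j_{l-1}-2\Gamma\delta_{l1}n_1+2\Gamma\delta_{lL}(1-n_L),\\
\mathcal Gj_l&=2(n_{l+1}-n_l)+s_{l+1}-s_l-\gamma_lj_l,
\end{aligned}\tag{3}
$$

with $j_0=j_L=s_1=s_L=0$.

Equation (1) is invariant in law under $C\to1-SRCRS$, where $R$ reflects the chain and $S=\operatorname{diag}((-1)^l)$. Every statement about particles near the sink therefore also holds for holes near the source.

### B. Averaged and typical values

The symbols $\mathbb P$ and $\mathbb E$ refer to any stationary law of Eq. (1), and $\langle\langle\cdot\rangle\rangle$ is any median under that law. Stationary laws exist by compactness, and every limit point of the time-averaged law is one. All our bounds are uniform in this choice.

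The mean $\bar C=\mathbb EC$ is tridiagonal [1]. Its off-diagonal entries are $\bar j/2$, and its diagonal entries $\rho_l$ are given by

$$
\bar j=\frac1{\Gamma+\Gamma^{-1}+(L-1)\gamma/2},\qquad \rho_1=\frac{\bar j}{2\Gamma},\qquad \rho_{l+1}-\rho_l=\frac{\gamma_l\bar j}2 . \tag{4}
$$

In particular, $cl/L\le\rho_l\le Kl/L$.

For a set of sites $I$, let $p(I)=\mathbb E\det(1-C_I)$ be the probability that $I$ is empty in the averaged state. We write $p_k(d)$ when $I=\{l:|l-k|\le d\}$. In a given trajectory, the probability that $I$ is not empty lies between $\max_In_l$ and $\sum_In_l$. For $0<\zeta\le1/2$, Markov's inequality then gives

$$
\mathbb P\big(\max_In_l>1-\zeta\big)\le1-p(I)+2\zeta,\qquad \mathbb P\Big(\sum_In_l<\zeta\Big)\le p(I)+2\zeta. \tag{5}
$$

We use two auxiliary facts. The first is proved in the Appendix.

**Lemma 1.** *With $\mu=\sum_{l\in I}\rho_l$, one has $0\le e^{-\mu}-p(I)\le K(1+\mu)\,(\max I)/L$.*

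**Lemma 2.** *Let $Z(C)\ge0$ be smooth and let $\alpha,\beta,b>0$. Suppose $\mathcal GZ\le-\alpha Z+b$ on a set $G$, and $\mathcal GZ\le\beta Z+b$ outside it. Then, for $z>0$,*

$$
\mathbb P(Z\ge z)\le\mathbb P(G^c)+\frac2\alpha\Big[\beta\,\mathbb P(G^c)+\frac bz\Big].
$$

*Proof.* By stationarity and concavity,

$$
0=\mathbb E\,\mathcal G\ln(Z+z)\le\mathbb E\frac{\mathcal GZ}{Z+z}\le-\frac\alpha2\,\mathbb P(G,\,Z\ge z)+\beta\,\mathbb P(G^c)+\frac bz.\qquad\square
$$

## III. Analytical results

### A. Typical versus averaged values

Define $d_k=\min\{\sqrt L,\,L/k\}$. Our main result holds at every monitoring rate.

**Theorem 1.** *For all $\gamma,\Gamma>0$ and $0<\varepsilon<1/2$, there are $c,K,L_0$ with the following property. For $L\ge L_0$ and $1\le k\le L/2$, with probability at least $1-\varepsilon$,*

$$
e^{-Kd_k}\le n_k\le Ke^{-cd_k},\qquad |j_k|\le Ke^{-cd_k}. \tag{6}
$$

*In particular, the medians obey these bounds.*

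At strong monitoring the constant in the exponent can be computed. Let

$$
D_k=\begin{cases}\sqrt{2L\ln2}-k,& k\le\sqrt{(L\ln2)/2},\\[2pt] (L\ln2)/(2k),& k>\sqrt{(L\ln2)/2}.\end{cases}
$$

**Theorem 2.** *Fix $\Gamma>0$. For any sequence $k=k(L)$ with $k/L\to0$,*

$$
\lim_{\gamma\to\infty}\limsup_{L\to\infty}\left|\frac{-\ln\langle\langle n_k\rangle\rangle}{2D_k\ln\gamma}-1\right|=0. \tag{7}
$$

*For fixed $k$ and $y>0$,*

$$
\lim_{\gamma\to\infty}\limsup_{L\to\infty}\left|\mathbb P\big(n_k<\gamma^{-2y\sqrt L}\big)-e^{-y^2/2}\right|=0. \tag{8}
$$

Both theorems follow from the three propositions below.

### B. Upper bounds on the density

**Proposition 1.** *For all $\gamma,\Gamma>0$, all sites $k$ and all $d\ge1$,*

$$
\mathbb P\big(n_k\ge Ke^{-cd}\big)\le K\Big[\frac{d(k+d)}L+e^{-cd}\Big].
$$

*Proof.* Divide the chain into consecutive blocks $B_1,\dots,B_X$ of $\ell$ sites, the last one possibly shorter. We take $\ell$ large. Until $\ell$ is fixed in Step 3, constants do not depend on it.

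*Step 1: a slow observable for each block.* Set $z_1=0$ and $z_{l+1}=z_l+\gamma_l/\gamma$. For block $x$, choose a site $\hat x\in B_x$ and define

$$
w_l=\operatorname{sech}\frac{z_l-z_{\hat x}}\ell,\qquad v_l=\frac{w_l-w_{l+1}}{\gamma_l},\qquad v_0=v_L=0.
$$

The first two derivatives of $\operatorname{sech}$ are bounded in modulus by $\operatorname{sech}$. The mean value theorem therefore gives $|v_l|\le Kw_l/\ell$, and $|v_{l-1}-v_l|\le Kw_l/\ell^2$ for $1<l<L$.

Let $W=\operatorname{diag}(w_l)$, and let $F$ be the symmetric tridiagonal matrix with diagonal $w_l$ and off-diagonal $v_l$. For large $\ell$ we have $W/2\le F\le2W$. Define

$$
Q_x=\operatorname{tr}(FC)+\ell^2w_L,\qquad N_y=\sum_{l\in B_y}n_l+\ell^2\delta_{yX}.
$$

Then $Q_x>0$, and

$$
c\sum_ye^{-|x-y|}N_y\le Q_x\le K\sum_ye^{-|x-y|}N_y. \tag{9}
$$

The currents cancel when Eq. (3) is applied to $Q_x$, leaving

$$
\mathcal GQ_x=\sum_l(v_{l-1}-v_l)(2n_l+s_l)-2\Gamma w_1n_1+2\Gamma w_L(1-n_L).
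$$

For large $\ell$, the terms at $l=1$ have a nonpositive sum. Those at $l=L$ are at most $Kw_L$. Since $|s_l|\le n_{l-1}+n_{l+1}$, we obtain $\mathcal GQ_x\le K\ell^{-2}Q_x$. Itô's formula gives

$$
\mathcal G\sqrt{Q_x}\le K\ell^{-2}\sqrt{Q_x}-\frac\gamma2\,Q_x^{-3/2}\sum_mq_m^2 . \tag{10}
$$

*Step 2: the gain from monitoring.* Positive matrices satisfy $\operatorname{tr}(WCFC)\le\operatorname{tr}(WC)\operatorname{tr}(FC)$. Hence Eq. (2) yields, for large $\ell$,

$$
\sum_mw_mq_m=\operatorname{Re}\operatorname{tr}(WFC)-\operatorname{tr}(WCFC)\ge\frac12\sum_lw_l^2n_l-2Q_x^2. \tag{11}
$$

Let $x_k$ be the block containing $k$. Put $\omega_x=e^{-|x-x_k|/4}$ and $Z=\sum_x\omega_x\sqrt{Q_x}$. Subadditivity of the square root and Eq. (9) give $Z\le K_0\sum_y\omega_y\sqrt{N_y}$.

Call $x$ *dominant* if $N_x\ge Q_x/(4K_0^2)$. The other blocks contribute at most $Z/(2K_0)$ to $\sum_y\omega_y\sqrt{N_y}$. As $N_x\le KQ_x$, it follows that

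$$
\sum_{x\ \rm dominant}\omega_x\sqrt{Q_x}\ge cZ. \tag{12}
$$

Call $x$ *crowded* if $Q_x>\eta_0$, where $\eta_0$ is a small constant. For large $\ell$ the last block is always crowded. If $x$ is dominant and not crowded, the right side of Eq. (11) is at least $cQ_x$, provided $\eta_0$ is small enough. Since $\sum_mw_m^2\le K\ell$, the Cauchy–Schwarz inequality then gives $\sum_mq_m^2\ge cQ_x^2/\ell$. Combining this with Eqs. (10) and (12),

$$
\mathcal GZ\le\Big(\frac K{\ell^2}-\frac c\ell\Big)Z+\frac K\ell\sum_{x\ \rm crowded}\omega_x\sqrt{Q_x}. \tag{13}
$$

*Step 3: stationarity.* Fix $\ell$ so large that the bracket in Eq. (13) is negative. Let $G$ be the event that no block with $|x-x_k|\le d/\ell$ is crowded. On $G$ the last sum is at most $Ke^{-d/(4\ell)}$, and it is always at most $Z$.

Equations (4) and (9) give $\mathbb EQ_x\le Kx/L$. A union bound then yields $\mathbb P(G^c)\le Kd(k+d)/L$. Apply Lemma 2 with $z=e^{-d/(8\ell)}$ and use $n_k\le KZ^2$. $\square$

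At strong monitoring, blocks are unnecessary and the estimate is sharper.

**Proposition 2.** *For $0<\varepsilon<1$ there is $\kappa>0$, depending only on $\varepsilon$, such that for integers $0\le d<L-k$,*

$$
\mathbb P\big(n_k\ge(\kappa\gamma)^{-2(d+1)}\big)\le1-p_k(d)+\varepsilon .
$$

*Proof.* Set $\zeta=\varepsilon/6$, $\kappa=\zeta^3/8$ and $\lambda=\kappa\gamma$. We may assume $\lambda\ge1$, since otherwise the event is empty.

Let $y_l=\sqrt{n_l+\eta^2}$ with $\eta>0$. For $F=E_l$, Eq. (2) gives $q_l=n_l(1-n_l)$. Thus, for $l<L$ and with $a_0=0$,

$$
\mathcal Gy_l\le a_{l-1}+a_{l+1}-\frac\gamma2(1-n_l)^2\frac{n_l^2}{y_l^3},\qquad \frac{n_l^2}{y_l^3}\ge y_l-2\eta .
$$

Take $Z=\sum_{|l-k|\le d}\lambda^{-|l-k|}y_l$, and let $G$ be the event that $n_l\le1-\zeta$ on these sites. Then

$$
\mathcal GZ\le2\lambda Z+2\lambda^{-d}-\tfrac12\gamma\zeta^2Z\,\mathbf 1_G+O(\eta).
$$

Apply Lemma 2 with $\alpha=\gamma\zeta^2/4$, $\beta=2\lambda$ and $z=\lambda^{-d-1}$, and let $\eta\to0$. Since $Z\ge a_k$, this gives $\mathbb P(a_k\ge z)\le\mathbb P(G^c)+4\zeta$. Equation (5) completes the proof. $\square$

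### C. Lower bound on the density

**Proposition 3.** *For $\varepsilon,g>0$ there is $\Lambda=\Lambda(\varepsilon,g)$ with the following property. Whenever $(1+\Gamma)/\gamma\le g$, for all sites $k$ and integers $d\ge1$,*

$$
\mathbb P\big(n_k<(\Lambda\gamma)^{-2d}\big)\le p_k(d)+\varepsilon .
$$

In this subsection, constants depend only on $g$. We first compare the many-body state with one solution of a linear equation.

**Lemma 3.** *Fix $C(0)$ and a site $l$ with $a_l(0)>0$. Let $u$ solve*

$$
du=\Big(A-\Gamma P-\frac\gamma2+2\gamma C_d\Big)u\,dt+\sqrt\gamma\sum_mE_mu\,d\xi_m,\qquad u(0)=\frac{C(0)e_l}{a_l(0)}. \tag{14}
$$

*Then $|u_m(t)|^2\le n_m(t)\,\Xi(t)$ for every $m$, where $\mathbb E\,\Xi(t)\le e^{4\gamma t}$.*

*Proof.* Suppose first that $C(0)$ is invertible, and put $B=C^{-1}-1\ge0$. Itô's formula applied to Eq. (1) gives

$$
\begin{aligned}
dB={}&-\sqrt\gamma\sum_m\{E_m,B\}\,d\xi_m+\gamma\big(3B-2\{C_d,B\}+B_d\big)dt\\
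&+\big([A,B]+\Gamma\{P,C^{-1}\}-2\Gamma C^{-1}E_LC^{-1}\big)dt .
\end{aligned}
$$

In $d(u^\dagger Bu)$, the martingale terms cancel, as do all terms containing $A$ or $\gamma$. What remains is

$$
d(u^\dagger Bu)=2\Gamma\big(|Pu|^2-|(C^{-1}u)_L|^2\big)dt .
$$

This identity holds for every initial vector. Since the linear flow (14) is invertible, it also shows that $B$ cannot blow up.

For our initial vector, $u^\dagger C^{-1}u=1$ and $|u|\le1$ at time zero. Therefore

$$
u^\dagger C^{-1}u\le\Xi(t):=1-|u(0)|^2+|u(t)|^2+2\Gamma\int_0^t|Pu|^2ds .
$$

The Cauchy–Schwarz inequality gives $|u_m|^2\le n_m\,u^\dagger C^{-1}u$. The drift of $\Xi$ is $4\gamma u^\dagger C_du\le4\gamma\Xi$, and $\Xi(0)=1$, which proves the bound on its mean.

For singular $C(0)$, replace it by $(1-\eta)C(0)+\eta$ and use continuity in the initial data. $\square$

We now introduce a small parameter $\theta$ and set

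$$
\tau=\theta/\gamma,\qquad \nu=\lceil(\ln\theta)^2\rceil,\qquad \lambda=\nu/\tau,\qquad \pi_r=\tau^r/r!,
$$

$$
M_m=\max_l\lambda^{-|l-m|}a_l,\qquad \Pi_m=\max_l\pi_{|l-m|}\,a_l .
$$

The quantity $\Pi_m$ estimates the largest amplitude that one site can send to $m$ in time $\tau$. The next lemma shows that interference is unlikely to cancel it.

**Lemma 4.** *For small $\theta$, if $\Pi_m\ge M_m>0$ at time zero, then*

$$
\mathbb P\big(a_m(\tau)<\theta\,\Pi_m(0)\,\big|\,C(0)\big)\le\epsilon_\theta:=K\nu^2\theta^{1/4}.
$$

*Proof.* Below, $a_i$ and $\Pi=\Pi_m$ denote initial values. For $|i-m|=r$, the hypothesis gives

$$
\pi_ra_i\le\frac{\nu^r}{r!}M_m\le\Big(\frac{e\nu}r\Big)^r\Pi .
$$

Hence $\sum_i\pi_{|i-m|}a_i\le K\nu\Pi$, and a site $l$ attaining $\Pi$ has $r:=|l-m|\le e\nu$.

Use this site in Lemma 3. Equation (14) has real coefficients, so we may replace $u$ by its real part. We have $|u_i(0)|\le a_i$ and $u_l(0)=a_l$.

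Let $U(t)=e^{tA}$, and let $|A|$ be the entrywise modulus of $A$. Counting walks between sites $i,i'$ at distance $n$ gives

$$
(2-e^{t^2})\frac{t^n}{n!}\le|U_{ii'}(t)|\le(e^{t|A|})_{ii'}\le e^{t^2}\frac{t^n}{n!}. \tag{15}
$$

Set $h(t)=e^{t|A|}a$. Then $\sum_i|U_{i'i}(t-s)|\,h_i(s)\le h_{i'}(t)$ and $h_m(\tau)\le K\nu\Pi$.

*Gaussian approximation.* Duhamel's formula for Eq. (14) is

$$
u(t)=U(t)u(0)+\int_0^tU(t-s)\,b(s)u(s)\,ds+\sqrt\gamma\sum_i\int_0^tU(t-s)E_iu(s)\,d\xi_i ,
$$

where $b$ is diagonal and $\|b\|\le K\gamma$. Write $\|\cdot\|_2$ for the root mean square. If $\|u_i(s)\|_2\le2h_i(s)$ for all $i$ and $s\le\tau$, then by the Itô isometry the two integrals contribute at most $K\sqrt\theta\,h_i(t)$ to component $i$. Picard iteration therefore proves

$$
\|u_i(t)\|_2\le2h_i(t),\qquad \|u_i(t)-(U(t)u(0))_i\|_2\le K\sqrt\theta\,h_i(t).
$$

Substituting once more, we get $u_m(\tau)=(U(\tau)u(0))_m+\mathcal N+\mathcal R$. Here $\|\mathcal R\|_2\le K\theta\nu\Pi$, and

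$$
\mathcal N=\sqrt\gamma\sum_i\int_0^\tau U_{mi}(\tau-s)\,(U(s)u(0))_i\,d\xi_i
$$

is a Gaussian variable.

*Variance.* Keep only $i=l$ and $s\le\tau/[20(r+1)]$. By Eq. (15), $|U_{ml}(\tau-s)|\ge\pi_r/4$. Maximality of $l$ implies $a_i\le a_l\pi_r/\pi_{r+n}$ for $|i-l|=n$. Consequently,

$$
\sum_{i\ne l}|U_{li}(s)|\,a_i\le2e^{s^2}a_l\sum_{n\ge1}\binom{r+n}n\Big(\frac s\tau\Big)^n=2e^{s^2}a_l\Big[\Big(1-\frac s\tau\Big)^{-r-1}-1\Big]\le\frac{a_l}4 .
$$

Thus $(U(s)u(0))_l\ge a_l/2$, and $\operatorname{Var}\mathcal N\ge c\theta\Pi^2/\nu$.

The bound on the Gaussian density and Chebyshev's inequality now give

$$
\mathbb P\big(|u_m(\tau)|\le\theta^{3/4}\Pi\big)\le K\sqrt\nu\,\theta^{1/4}+K\nu^2\theta^{1/2}.
$$

Finally, $\mathbb P(\Xi(\tau)>\theta^{-1/2})\le K\theta^{1/2}$, and Lemma 3 gives the claim. $\square$

*Proof of Proposition 3.* Let $l_*$ attain $M_k(0)>0$, and put $r_*=|l_*-k|$. We distinguish two cases.

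If $r_*\le\nu$, then $\Pi_k\ge(\nu^{r_*}/r_*!)M_k\ge M_k$. Outside an event of conditional probability $\epsilon_\theta$, Lemma 4 gives

$$
M_k(\tau)\ge a_k(\tau)\ge\theta M_k(0). \tag{16}
$$

If $r_*>\nu$, take $m$ between $k$ and $l_*$, at distance $\nu$ from $l_*$. The triangle inequality gives $M_m=\lambda^{|m-k|}M_k=\lambda^{-\nu}a_{l_*}$. Hence $\Pi_m\ge(\nu^\nu/\nu!)M_m\ge2^{\nu-1}M_m$. Outside an event of conditional probability $\epsilon_\theta$,

$$
M_k(\tau)\ge\lambda^{-|m-k|}a_m(\tau)\ge\theta\,2^{\nu-1}M_k(0). \tag{17}
$$

To control the exceptional events, consider $\Phi=\sum_l(2\lambda)^{-2|l-l_*|}n_l$. Equations (2) and (3), together with $C^2\le C$, give

$$
\mathcal G\Phi\ge-(4\lambda+2\Gamma)\Phi,\qquad \sum_m|q_m|\le2\Phi .
$$

So $\ln[\Phi(\tau)/\Phi(0)]$ is at least $-K\nu$ plus a martingale of variance at most $16\theta$. Moreover, $\Phi(0)\ge n_{l_*}(0)$ and $\Phi(\tau)\le\frac53\lambda^{2r_*}M_k(\tau)^2$. The negative part of $\ln[M_k(\tau)/M_k(0)]$ therefore has conditional root mean square at most $K\nu$.

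Set $M_0=\lambda^{-d}\sqrt{\zeta/(2d+1)}$. By Eq. (5), $\mathbb P(M_k<M_0)\le p_k(d)+2\zeta$. The function $Y=\ln\max(M_k,M_0)$ is bounded, so its mean increment vanishes in a stationary law. Its increment is nonnegative if $M_k(0)<M_0$, and is at least $\ln[M_k(\tau)/M_k(0)]$ otherwise. Using Eqs. (16) and (17), and the Cauchy–Schwarz inequality on the exceptional events,

$$
0\ge\ln\theta+(\nu-1)\ln2\;\mathbb P(M_k\ge M_0,\ r_*>\nu)-K\nu\sqrt{\epsilon_\theta}.
$$

Since $\nu\ge(\ln\theta)^2$ and $\epsilon_\theta\to0$, this probability tends to zero as $\theta\to0$, uniformly in $L$, $k$ and $d$.

The variable $a_k(\tau)$ has the stationary law. For small enough $\zeta$ and $\theta$, Eq. (16) thus gives $\mathbb P(a_k<\theta M_0)\le p_k(d)+\varepsilon$. Finally, $\theta M_0\ge(\Lambda\gamma)^{-d}$ with $\Lambda=\nu\theta^{-2}\sqrt{3/\zeta}$. $\square$

### D. Particle-density profiles

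*Proof of Theorem 1.* Let $T$ be a large constant. For the lower bound take $d=\lceil Td_k\rceil$. For large $L$ we have $k+d\le L$, and

$$
\sum_{l=k}^{k+d}\rho_l\ge c\,\frac{kd+d^2/2}L\ge\frac{cT}2 .
$$

Lemma 1 makes $p_k(d)$ arbitrarily small, and Proposition 3 applies.

For the upper bound, suppose $d_k\ge T^2$ and use Proposition 1 with $d=d_k/T$. Its right side is at most $K(2/T+e^{-cT})$. If $d_k<T^2$, the bound follows from $n_k\le1$ after enlarging $K$. The bound on the current follows from $|j_k|\le2\sqrt{n_k}$. $\square$

*Proof of Theorem 2.* At fixed $\gamma$, Eq. (4) gives $\rho_l=(l+O(1))/(L+O(1))$. For $k=o(L)$ and $d=O(D_k)$, Lemma 1 therefore yields

$$
p_k(d)=e^{-\mu_k(d)}+o(1),\qquad \mu_k(d)=\frac{(k+d)^2-(k-d)_+^2}{2L}.
$$

Here $\mu_k(D_k)=\ln2$, the ratio $\mu_k(d)/d$ is nondecreasing, and $D_k\to\infty$.

Fix a small $\eta>0$. At $d=\lfloor(1-\eta)D_k\rfloor$ the probability $p_k(d)$ stays above $1/2$, and at $d=\lfloor(1+\eta)D_k\rfloor$ it stays below $1/2$, by margins depending only on $\eta$. Apply Propositions 2 and 3 with $\varepsilon$ smaller than these margins and $g=1+\Gamma$. For large $\gamma$, and then large $L$,

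$$
2(1-\eta)D_k\ln(\kappa\gamma)\le-\ln\langle\langle n_k\rangle\rangle\le2(1+\eta)D_k\ln(\Lambda\gamma).
$$

The constants $\kappa$ and $\Lambda$ do not depend on $\gamma$, which proves Eq. (7).

For fixed $k$, we have $p_k(\lfloor y\sqrt L\rfloor)\to e^{-y^2/2}$. Use Proposition 2 at distance $(1+\eta)y\sqrt L$ and Proposition 3 at distance $(1-\eta)y\sqrt L$. Sending $L\to\infty$, then $\gamma\to\infty$, and finally $\varepsilon,\eta\to0$ gives Eq. (8). $\square$

These results have three consequences for the profiles of Ref. [3].

First, at $k=xL$ with small $x$, the median lies between $e^{-K/x}$ and $Ke^{-c/x}$, while the mean tends to $x$. This holds at every $\gamma>0$. There is no weak-monitoring phase in which the median follows the diffusive profile up to the edges.

Second, $\ln\langle\langle n_k\rangle\rangle$ is bounded at $k=\lfloor L/4\rfloor$ but is of order $-\sqrt L$ at $k=1$. A Fermi function centered in the chain cannot have both properties, even with an $L$-dependent temperature.

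Third, Proposition 2 with $d=0$ proves the domain wall. Uniformly in $L$, we have $\langle\langle n_k\rangle\rangle\le(\kappa\gamma)^{-2}$ whenever $\rho_k<1/2-\varepsilon$. By symmetry, $\langle\langle n_k\rangle\rangle\ge1-(\kappa\gamma)^{-2}$ whenever $\rho_k>1/2+\varepsilon$.

### E. Current profiles

The mean current is uniform and of order $1/L$. In contrast, Theorem 1 gives $|\langle\langle j_k\rangle\rangle|\le Ke^{-c\sqrt L}$ for $k\le\sqrt L$. It also gives $\langle\langle j_k\rangle\rangle/\bar j\to0$ throughout $k\le c'L/\ln L$, for a small constant $c'$. The suppression of the median current at the edges therefore occurs at every monitoring rate.

By Eq. (3), the currents through the two contacts are $2\Gamma n_1$ and $2\Gamma(1-n_L)$. Both have mean $\bar j$, and both have median $e^{-\Theta(\sqrt L)}$. At strong monitoring, Eq. (7) gives this median as

$$
\exp\!\big[-(2+o(1))\sqrt{2L\ln2}\;\ln\gamma\big],
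$$

where $L\to\infty$ is taken first. The typical contact currents thus follow a stretched exponential in $L$, not an exponential.

## IV. Conclusions

We have determined the typical density of the boundary-driven monitored chain up to constants in the exponent, at all sites and all monitoring rates. At strong monitoring we have also found the constant in the edge region. The localization of the edges has the same form for every $\gamma>0$, so its apparent onset near $\gamma\approx0.7$ in Ref. [3] is a finite-size crossover. Heuristically, the two bulk terms competing in Eq. (13) scale as $1/(\gamma\ell^2)$ and $\gamma/\ell$. This suggests a length of order $\gamma^{-2}$, which would hide the effect in short, weakly monitored chains.

Some questions remain open. We have not shown that $-\ln\langle\langle n_1\rangle\rangle/\sqrt L$ converges at finite $\gamma$, nor excluded singularities in its dependence on $\gamma$. For the signed current on an interior bond we have only an upper bound on the modulus of the median. A lower bound would require control of the sign of the current.

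## Appendix: Probability of an empty set

We prove Lemma 1, which parallels the Poisson approximation for negatively related indicators [13]. Below, $\|\cdot\|$ is the Hilbert–Schmidt norm. Define

$$
\mathcal LF=[F,A]-\gamma F_o-\Gamma\{P,F\},\qquad F_t=e^{t\mathcal L}F_0,\qquad 0\le F_0\le1 .
$$

The semigroup is positive and subunital, so $0\le F_t\le1$. Also,

$$
\frac d{dt}\|F_t\|^2=-2\gamma\|(F_t)_o\|^2-4\Gamma\operatorname{tr}(PF_t^2). \tag{A1}
$$

An undamped eigenmatrix must be diagonal, commute with $A$ and vanish at site 1. It is therefore zero, and $F_t\to0$ exponentially. Stationarity of $\bar C$ gives $\mu:=\operatorname{tr}(\bar CF_0)=2\Gamma\int_0^\infty(F_t)_{LL}\,dt$.

**The upper bound on $p(I)$.** The function $\varphi=\det(1-CF)$ is the expectation value of a fixed operator, so $\mathcal G\varphi$ is determined by the Lindblad equation. Put $V=(1-CF)^{-1}C\ge0$ and $f_m=F_oe_m$; singular cases follow by continuity. The terms of the Lindblad equation act as follows.

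- Hopping and damping transfer from $C$ to $F$, because $\det(1-OCO^\dagger F)=\det(1-CO^\dagger FO)$.
- Injection contributes $-2\Gamma\varphi\,(F+FVF)_{LL}$.
- Dephasing acts as $\frac\gamma2\sum_m\partial_s^2$ at $s=0$ on $\varphi$ evaluated at $e^{isE_m}Fe^{-isE_m}$. This gives the drift $-\gamma F_o$ of $F$, and the additional term $-\gamma\varphi\sum_m\Delta_m(V)$, where $\Delta_m(V)=V_{mm}f_m^\dagger Vf_m-|e_m^\dagger Vf_m|^2\ge0$.

Let $\phi_t=\mathbb E\det(1-CF_t)$. Since $\mathbb E\,\mathcal G\varphi=0$,

$$
\dot\phi_t=2\Gamma(F_t)_{LL}\,\phi_t+R_t,\qquad R_t=\mathbb E\,\varphi\Big[\gamma\sum_m\Delta_m(V)+2\Gamma(F_tVF_t)_{LL}\Big]\ge0 .
$$

Integrating with $\phi_\infty=1$, we find

$$
0\le e^{-\mu}-\phi_0\le\int_0^\infty R_t\,dt. \tag{A2}
$$

When $F_0$ projects on $I$, we have $\phi_0=p(I)$, and the first inequality of Lemma 1 follows.

**The remainder.** Write $V=C^{1/2}(1-C^{1/2}FC^{1/2})^{-1}C^{1/2}$. Diagonalizing the middle factor shows that $\varphi V\le C$ and, in the second exterior power, that $\varphi\Delta_m(V)\le\Delta_m(C)$.

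Next, apply $\phi_0\le e^{-\mu}$ to $F_0=s(\alpha ee^\dagger+\beta ff^\dagger)$, with $e,f$ orthonormal and $\alpha,\beta>0$. At order $s^2$,

$$
\alpha\beta\;\mathbb E\big[(e^\dagger Ce)(f^\dagger Cf)-|e^\dagger Cf|^2\big]\le\tfrac12\big(\alpha\,e^\dagger\bar Ce+\beta\,f^\dagger\bar Cf\big)^2 .
$$

Optimizing over $\alpha/\beta$ gives $\mathbb E\Delta_m(C)\le2\rho_m\,f_m^\dagger\bar Cf_m$. Writing $F=F_t$, we conclude that

$$
R_t\le2\gamma\operatorname{tr}(F_o\bar C_dF_o\bar C)+2\Gamma(F\bar CF)_{LL}.
$$

Let $\chi_t=\operatorname{tr}(\bar CF\bar CF)$. The stationary equation $[A,\bar C]=\gamma\bar C_o+\Gamma\{P,\bar C\}-2\Gamma E_L$ and cyclicity of the trace give

$$
\begin{aligned}
\dot\chi_t&=-4\Gamma(F\bar CF)_{LL}+2\gamma\operatorname{tr}\big[(F\bar C_o-F_o\bar C)F\bar C\big]\\
&=-4\Gamma(F\bar CF)_{LL}-2\gamma\operatorname{tr}(F_o\bar C_dF_o\bar C)+2\gamma\operatorname{tr}(F_d\bar C_oF\bar C_o).
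\end{aligned}
$$

The operator norm of $\bar C_o$ is at most $\bar j$. Hence

$$
\int_0^\infty R_t\,dt\le\chi_0+2\gamma\bar j^{\,2}\int_0^\infty\|F_t\|^2dt. \tag{A3}
$$

From now on $F_0$ projects on $I$. Then $\chi_0\le\mu(\max_I\rho_l+\bar j)\le K\mu(\max I)/L$.

To bound the last integral, note that conjugation by $S$ turns $\mathcal L$ into its adjoint. Therefore $\operatorname{tr}(SF_tSF_t)=\operatorname{tr}(F_0F_{2t})$, and

$$
\|F_t\|^2\le\operatorname{tr}(F_0F_{2t})+2\|(F_t)_o\|^2 .
$$

Set $Y=\int_0^\infty F_t\,dt$ and $\sigma=\operatorname{tr}(F_0Y)$. By Eq. (A1), $\int_0^\infty\|F_t\|^2dt\le\sigma/2+|I|/\gamma$.

Since $-\mathcal LY=F_0$, we have $\sigma=\gamma\|Y_o\|^2+2\Gamma\operatorname{tr}(PY^2)$. The $(l,l+1)$ entry of the same equation is

$$
Y_{l+1,l+1}-Y_{ll}=-\gamma_lY_{l,l+1}-Y_{l,l+2}+Y_{l-1,l+1}.
$$

It follows that $Y_{11}^2+\sum_l(Y_{l+1,l+1}-Y_{ll})^2\le K\sigma$, and hence $Y_{ll}\le\sqrt{Kl\sigma}$. Summing over $l\in I$ gives

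$$
\sigma\le K|I|\sum_{l\in I}l\le K|I|L\mu .
$$

Inserting this into Eqs. (A2) and (A3), with $\bar j\le K/L$ and $|I|\le\max I$, proves Lemma 1. $\square$
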